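\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\renewcommand\thesection{\Roman{section}}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\Dm}{D_{\min}}

\begin{document}
\begin{center}
{\Large\bf Minimal Integral Solutions of the KZ Equations\\[1mm]
for Supersymmetric $t$-$J$ Gaudin Models}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The least number of integrations needed to solve the KZ equations of the supersymmetric $t$-$J$ Gaudin models is determined for generic parameters. The twisted periodic $gl(m|n)$ model with occupation numbers $N_a$ needs exactly $\sum_{a<b}\min(N_a,N_b)$. Each $gl(2|1)$ multiplet of the open model needs exactly as many as there are pairs of boxes on a common antidiagonal of its Young diagram. All solutions are constructed with these numbers of variables. For diagrams with two equal rows this is fewer than the nested Bethe ansatz uses in any grading. The lower bounds apply to Euler integrals on arbitrary algebraic varieties with arbitrary exponents.
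\end{abstract}

\section{Introduction}

Gaudin models \cite{Gau} are closely tied to the Knizhnik-Zamolodchikov (KZ) equations \cite{KZ}. An off-shell Bethe vector, multiplied by a product of powers and integrated over the Bethe roots, solves the rational \cite{SV,BF} or trigonometric \cite{Ch1,MV} equations. Each root costs one integration.

The supersymmetric $t$-$J$ model has three nested Bethe ans\"atze, which describe the same states with different numbers of roots \cite{EK}. Gould, Zhang and Zhao \cite{GZZ} studied its periodic and open Gaudin limits. They proposed KZ solutions in which the first-level roots are integrated and the nested roots stay on shell. The Bethe ansatz was later developed for $gl(m|n)$ in \cite{MVY}. Cao and Lam \cite{CL}, see also \cite{CCL}, matched singular solutions of super KZ equations with those for Lie algebras, where the integrals of \cite{SV} are available.

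These works construct solutions. Here we ask how many integrations are \emph{necessary}, whatever the construction. Call this number $\Dm$; section IV gives the definition. For the periodic model with a generic twist we prove
\begin{equation}
\Dm=d:=\sum_{a<b}\min(N_a,N_b). \label{d}
\end{equation}
For every multiplet $\la$ of the open $t$-$J$ model we prove
\begin{equation}
\Dm=\delta(\la):=\sum_h\binom{n_h}{2},\qquad
n_h=\#\{(i,j)\in\la:\ i+j-1=h\}. \label{delta}
\end{equation}
Formula (\ref{d}) holds for all $gl(m|n)$, and so does (\ref{delta}) for regular highest weights. The case $n=0$ shows that the Schechtman-Varchenko integrals for these weights have the least possible dimension.

We know of no earlier lower bound of this kind for KZ equations at generic coupling. The principle behind ours is classical: Jordan blocks of local monodromy are limited by the dimension \cite{Cle,Katz}. Harder and Kramer-Miller \cite{HK} used it to bound the number of variables needed to write a one-variable hypergeometric function as a diagonal. In our case the required Jordan blocks appear only after the coupling is moved to a point where the Hecke parameter is $q=-1$. For $sl_2$ the geometry of that point was described in \cite{BFM,BMV}. The antidiagonals in (\ref{delta}) are the $2$-ladders of James \cite{Jam}.

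The paper has two parts. Sections II--IV deal with the periodic model, its off-shell Bethe ansatz and its KZ equations. Sections V--VII do the same for the open model, including general diagonal boundaries. The appendix proves the lower bound used in both parts.

\section{Periodic $t$-$J$ Gaudin model}

\subsection{The Hamiltonians}

Let $V=\C^{m|n}$ have a homogeneous basis $v_a$, with $\ve_a=1$ for even and $\ve_a=-1$ for odd species $a$. Split the graded permutation on $V^{\otimes N}$ as $P_{jl}=P^<_{jl}+P^=_{jl}+P^>_{jl}$. The three parts act on the basis vectors whose species at site $j$ is respectively smaller than, equal to or larger than that at site $l$. With a twist $h={\rm diag}(h_a)$, the Hamiltonians are
\begin{equation}
H_j=\sum_{l\ne j}r_{jl}(z_j-z_l)+h^{(j)},\qquad
r_{jl}(z)=\coth z\;P_{jl}+P^<_{jl}-P^>_{jl},
\end{equation}
and the KZ equations are $\kappa\,\partial\Psi/\partial z_j=H_j\Psi$. The $t$-$J$ model has the species $\uparrow$, $\downarrow$ and the hole $0$, and \cite{GZZ} treats $h=0$. Reversing all parities only changes the signs of $\kappa$ and $h$, so we take the spins even and the hole odd.

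Fix the occupation numbers $N_a$ and put
\[
x_j=e^{2z_j},\qquad k=1/\kappa,\qquad \theta_a=\tfrac k2\big(h_a-\ve_a(N_a-1)\big).
\]
The operator $\sum_{l\neq j}P^=_{jl}$ equals $\ve_a(N_a-1)$ when site $j$ carries species $a$. The equations therefore become
\begin{equation}
d\Psi=A\Psi,\qquad
A=\sum_jy_j\,d\log x_j+k\sum_{j<l}P_{jl}\,d\log(x_j-x_l), \label{kz}
\end{equation}
with $y_j=\theta^{(j)}-k\sum_{l\ne j}P^>_{jl}$. They live on $B=\{x\in(\C^*)^N: x_j\ne x_l\}$. We call the free parameters \emph{generic} if they are algebraically independent over $\Q$. These parameters are $(k,\theta_a)$, or $k$ alone when $h=0$.

\subsection{Hecke algebra structure}

The degenerate affine Hecke algebra ${\cal H}_N$ is generated by $S_N$ and commuting elements $u_1,\dots,u_N$. For $P=P_{j,j+1}$ one has $u_{j+1}=Pu_jP+kP$, and $P$ commutes with the other $u_i$. The elements $y_j=u_j-k\sum_{l<j}P_{lj}$ are permuted by $S_N$, and (\ref{kz}) is compatible for every ${\cal H}_N$-module $M$ \cite{Ch2}. A \emph{weight} of $M$ is a joint eigenvalue of the $u_j$. We write $M\circ M'$ for the induced module, and use two kinds of building blocks.

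A \emph{strip} of length $\nu$ is the one-dimensional module with $P_{jl}=\ve$ and weight $(\theta,\theta+\ve k,\dots,\theta+\ve k(\nu-1))$. It is a row for $\ve=1$ and a column for $\ve=-1$. It is \emph{centred} if the entries of its weight sum to zero.

The module $M(\la,\theta)$ is the Specht module $S^\la$ with $y_j=\theta$. Its weights are $(\theta+kc_1,\dots,\theta+kc_N)$, where $c_1,\dots,c_N$ are the contents (column minus row) along a standard tableau.

Evaluating $u_j$ on $v_1^{\otimes N_1}\otimes v_2^{\otimes N_2}\otimes\cdots$ identifies our sector with $\Sigma_1\circ\Sigma_2\circ\cdots$, where the strip $\Sigma_a$ has data $(N_a,\ve_a,\theta_a)$. For $h=0$ all these strips are centred.

We use three known facts.

{\bf (F1)} The weights of $M\circ M'$ are the shuffles of the weights of $M$ and $M'$. The weights, with their algebraic multiplicities, determine the composition factors. The same holds for the affine Hecke algebra with $q\neq1$ \cite{Kle,Gro}.

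{\bf (F2)} The braid group acts on the solutions of (\ref{kz}) through the affine Hecke algebra with $q=e^{2\pi ik}$ \cite{Ch2}:
\begin{equation}
(T_j-e^{\pi ik})(T_j+e^{-\pi ik})=0,\qquad X_{j+1}=T_jX_jT_j. \label{aha}
\end{equation}
Here $X_j$ takes $x_j$ around $0,x_1,\dots,x_{j-1}$. The joint eigenvalues of the $X_j$ are $e^{2\pi i\beta}$, where $\beta$ runs over the weights. The loops $J_1=1$, $J_{j+1}=T_jJ_jT_j$, which do not enclose $0$, obey the same relations as the $X_j$. Their joint eigenvalues are $(q^{c_1},\dots,q^{c_N})$, for the standard tableaux of the $S_N$-constituents of $M$. By continuity these statements hold for all values of the parameters.

{\bf (F3)} For $q$ not a root of unity, the affine Hecke analogues of the following modules are irreducible:
\begin{itemize}
\item $M(\la,0)$, and products of modules $M(\la,\theta)$ with generic differences of the $\theta$'s \cite{AK};
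\item products of centred strips. This is the irreducibility of unitary induction \cite{Ber}, which does not depend on such $q$ \cite{CG}.
\end{itemize}

For $q\ne1$, (\ref{aha}) expresses $T_j$ linearly through $T_j^2$. Thus $\pi_1(B)$ and the affine Hecke algebra generate the same algebra of operators on the solutions. By (F1)--(F3), for the modules in (F3) and generic parameters, \emph{the monodromy of (\ref{kz}) is irreducible}. The modules themselves are then irreducible, and so independent of the order of their factors.

\section{Bethe ansatz for the $t$-$J$ Gaudin model}

We use the nested construction of \cite{SV,Ch1,MV} one level at a time, in a form valid for any grading.

\subsection{Off-shell equation}

Let $\Sigma$ be a row of length $\nu$ starting at $\theta$, let $M'$ be an ${\cal H}_l$-module, and put $N=\nu+l$. Columns are covered by the substitution $(P,k)\to(-P,-k)$, which preserves (\ref{kz}).

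For an injection $I:\{1,\dots,l\}\to\{1,\dots,N\}$ define $\iota_I:M'\to\Sigma\circ M'$ by $\iota_If=w\otimes f$, where $w$ is any permutation with $w(\nu+i)=I(i)$. Sites outside the image of $I$ are called vacant. Then
\begin{gather}
P_{jj'}\iota_I=\iota_{(jj')I},\qquad \iota_IP_{ii'}=\iota_{I(ii')},\qquad
y_j\iota_I=\theta\,\iota_I\quad(j\ \text{vacant}),\nonumber\\
y_j\iota_I=\iota_Iy_i-k\sum_{j'\ \rm vacant}\iota_{(jj')I}\qquad(j=I(i)). \label{act}
\end{gather}
Let $F(t_1,\dots,t_l)$ solve (\ref{kz}) for $M'$. Put $\eta_{ij}=d\log(1-x_j/t_i)$ and
\begin{align}
\Phi&=\prod_jx_j^{\theta}\prod_{j<j'}(x_j-x_{j'})^k
\prod_it_i^{k-\theta}\prod_{i<i'}(t_i-t_{i'})^k\prod_{i,j}(t_i-x_j)^{-k},\\
\Omega&=\Phi\sum_I\eta_{1I(1)}\wedge\dots\wedge\eta_{lI(l)}\;\iota_IF(t).
\end{align}
The off-shell Bethe ansatz equation reads
\begin{equation}
d\Omega=A\wedge\Omega, \label{off}
\end{equation}
where $d$ acts on both $t$ and $x$. By Stokes' theorem, the integral $\Psi$ of $\Omega$ over a closed twisted $t$-cycle solves (\ref{kz}) for $\Sigma\circ M'$.

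To prove (\ref{off}), denote by $\zeta_j,\zeta_{jj'},\tau_i,\tau_{ii'},\sigma_{ij}$ the logarithmic differentials of $x_j$, $x_j-x_{j'}$, $t_i$, $t_i-t_{i'}$, $t_i-x_j$. We compare the coefficients of $\iota_I$, using (\ref{act}).

Terms that involve only vacant sites agree. Terms that involve only $i$ and $j=I(i)$ agree because $\tau_i\wedge\eta_{ij}=\zeta_j\wedge\eta_{ij}=\sigma_{ij}\wedge\eta_{ij}$.

For $j=I(i)$ and vacant $j'$ we need
\[
(\zeta_{jj'}-\sigma_{ij'})\wedge\eta_{ij}=(\zeta_{jj'}-\zeta_{j'})\wedge\eta_{ij'}.
\]
Each factor depends only on ratios of the variables, so we may put $t_i=1$. With $x=x_j$ and $x'=x_{j'}$, both sides equal $dx\wedge dx'/((x-x')(x'-1))$.

For $j=I(i)$ and $j'=I(i')$ we need
\[
(\zeta_{jj'}+\tau_{ii'}-\sigma_{ij'}-\sigma_{i'j})\wedge\eta_{ij}\wedge\eta_{i'j'}
+(\tau_{ii'}-\zeta_{jj'})\wedge\eta_{ij'}\wedge\eta_{i'j}=0.
\]
Put $t_i=1$ and $t_{i'}=t$. The coefficients of $dx\wedge dx'\wedge dt$ in the two terms are
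\begin{gather*}
\frac1{t(x-1)}\left[\frac1{(t-1)(x'-1)}-\frac x{(x-t)(x-x')}\right],\\
\frac1{(x'-1)(x-t)}\left[\frac x{t(x-x')}-\frac1{t-1}\right].
\end{gather*}
The parts containing $x-x'$ add up to $x/(t(x-1)(x'-1)(x-t))$, and those containing $t-1$ to its negative. This proves (\ref{off}).

\subsection{Integration contours}

From now on the parameters are generic. A \emph{series solution} of weight $\beta$ is one that, for $|x_1|\ll\dots\ll|x_N|$, equals $x^\beta$ times a power series in the ratios $x_j/x_{j+1}$ with nonzero constant term. In this region $x_j\partial_j\Psi=(u_j+\text{higher order})\Psi$, so the constant term is a vector of weight $\beta$.

Let $F$ be a series solution of weight $\beta$ with constant term $f$, and fix an increasing $I$. Integrate over $t_i=\rho_ix_{I(i)}$ with $\rho_i\in C$. Here $C$ is a Pochhammer loop around $0$ and $1$ inside the annulus $\frac12<|\rho|<2$. On this contour the integrand expands uniformly in the ratios.

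A term $I'$ of $\Omega$ contributes to the constant term only if $I'(i)\ge I(i)$ for all $i$. If $I'$ also has the same image as $I$, then $I'=I$. The component of the constant term in the summand $\iota_IM'$ is therefore $\iota_If$ times a phase times
\[
\prod_i\oint_C\rho^{\gamma_i+k-1}(1-\rho)^{-k-1}d\rho\ \propto\
\prod_i\frac1{\Gamma(\gamma_i)\Gamma(1+k)\Gamma(1-k-\gamma_i)},
\]
where $\gamma_i=\beta_i-\theta-k(I(i)-i)$ and the omitted factor is nonzero. Each $\gamma_i$ is a rational linear combination of the parameters, so the product vanishes only if some $\gamma_i=0$. Restoring $\ve$, we conclude that $\Psi$ is a series solution provided that
\begin{equation}
\beta_i\ne\theta+\ve k\,(I(i)-i),\qquad i=1,\dots,l. \label{nv}
\end{equation}
Counting powers shows that its weight has $\beta_i$ at the site $I(i)$, and the weight of $\Sigma$ at the vacant sites. For the \emph{standard} choice $I(i)=\nu+i$ only $I'=I$ contributes, and the constant term is a nonzero multiple of $1\otimes f$.

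When the step is iterated, each variable is $\rho$ times a variable of the preceding level, with its own $\rho\in C$. Variables descending from different sites have very different moduli. Among those descending from one site, only neighbouring levels interact. Hence the integrand is regular on $C^D$, where $D$ is the total number of variables. Since $C$ is a commutator, $C^D$ is a closed twisted cycle.

\section{Super KZ equation}

An \emph{Euler integral of dimension $D$} is a function
\begin{equation}
\int_{\Delta(x)}f_1^{\alpha_1}\cdots f_r^{\alpha_r}\,\omega \label{euler}
\end{equation}
built from the following data:
\begin{itemize}
\item a smooth morphism $Y\to B^\circ$ of relative dimension $D$, with $B^\circ\subset B$ Zariski open;
\item invertible regular functions $f_i$ on $Y$ and exponents $\alpha_i\in\C$;
\item a regular relative $D$-form $\omega$ and a flat family $\Delta(x)$ of closed twisted cycles.
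\end{itemize}
All these data may depend on the parameters in any way. Since $Y$ may be disconnected or a covering, sums of integrals and algebraic integrands are included. After shrinking $B^\circ$ we may assume that $Y\to B^\circ$ is a locally trivial fibration \cite{Ver}.

We define $\Dm$ as the least $D$ for which some nonzero component of some solution is an Euler integral of dimension $D$. Our upper bounds give much more than one component. If one nonzero solution has the form (\ref{euler}), its analytic continuations have the same integrand, and by irreducibility they span \emph{all} solutions.

\medskip\noindent{\bf Proposition.} {\it Let $M$ be one of the modules in (F3), with free parameters $p$. Let $p^*$ be a point with $k=1/2$. Suppose that at every integer translate of $p^*$ the $X_j$, or else the $J_j$, have a joint eigenvalue consisting of constant runs of lengths $n_1,n_2,\dots$. Then $\Dm\ge\sum_h\binom{n_h}2$ for generic $p$.}

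\medskip
This is proved in the appendix. One consequence will be used twice. Reading $\la$ by successive antidiagonals gives a standard tableau, and $(-1)^c$ is constant on each antidiagonal. Applying the Proposition to the $J_j$ we get
\begin{equation}
\Dm\ge\delta(\la)\quad\text{whenever $S^\la$ occurs in $M$.} \label{low}
\end{equation}

\noindent{\bf Theorem 1.} {\it Consider the periodic $gl(m|n)$ model, with $d$ as in (\ref{d}).

(i) For generic $\kappa$ and $h$, all solutions are $d$-fold integrals and $\Dm=d$.

(ii) For $h=0$ and transcendental $\kappa$, all solutions are $d$-fold integrals. If the nonzero $N_a$ are distinct, then $\Dm=d$.}

\medskip\noindent{\it Proof.} The order of the strips is immaterial, so let $N_1\ge N_2\ge\cdots$. Start from the shortest strip and add the others with the standard $I$. The number of variables is $\sum_a(a-1)N_a=d$. Condition (\ref{nv}) is clear in case (i). In case (ii) its right side is $\ve k(\nu+1)/2$, whereas $|\beta_i/k|\le(\nu-1)/2$. We thus obtain a nonzero solution, and hence all solutions.

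For the lower bound in (i), take $\theta_a^*=0$. Each strip then has the $X$-eigenvalues $1,-1,1,\dots$. Shuffle the strips by taking all first entries, then all second entries, and so on. The runs have lengths $n_h=\#\{a:N_a\ge h\}$, and $\sum_h\binom{n_h}2=d$.

For (ii), build a diagram $\la$ from the shortest strip by attaching each longer strip as a new first row ($\ve_a=1$) or first column ($\ve_a=-1$). Before strip $a$ is attached, the diagram occupies $N_{a+1}<N_a$ antidiagonals. So the attachment is possible, and the new strip meets every occupied antidiagonal. This gives $\delta(\la)=\sum_a(a-1)N_a=d$. By Pieri's rule $S^\la$ occurs in the sector, and (\ref{low}) applies. \hfill$\Box$

\medskip
The expression proposed in \cite{GZZ} is an Euler integral of dimension $N_\uparrow+N_\downarrow$, because on-shell nested roots are algebraic in the exponentiated variables. For $N_0>N_\uparrow>N_\downarrow>0$, Theorem 1(ii) gives $\Dm=N_\uparrow+2N_\downarrow$. No formula of that shape can therefore give a nonzero solution in these sectors: the nested roots must be integrated as well.

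When all $N_a=1$, Theorem 1(i) and Matsuo's correspondence \cite{Mat} show that the Heckman-Opdam functions of type $A_{N-1}$ need $N(N-1)/2$ integrations at generic parameters.

\section{Open boundary $t$-$J$ Gaudin model}

Let $V=V_1\oplus V_2$, with the species of $V_1$ preceding those of $V_2$, and let $\Pi$ project onto $V_2$. The diagonal reflection matrix $K(z)$ is $1$ on $V_1$ and $e^{2z}\sinh(\xi+z)/\sinh(\xi-z)$ on $V_2$. Write $K_j=K^{(j)}(z_j)$ and put
\[
x_j=\cosh2z_j-\cosh2\xi,\qquad g_j=e^{z_j}/\sinh(\xi-z_j).
\]
The boundary KZ equations are $\kappa\,\partial\Psi/\partial z_j=H^b_j\Psi$, with
\begin{equation}
H^b_j=\sum_{l\ne j}\left[r_{jl}(z_j-z_l)+K_j\,r_{lj}(z_j+z_l)K_j^{-1}\right]
+\kappa\,\frac{d\log(g_jx_j^\theta)}{dz_j}\,\Pi^{(j)}. \label{Hb}
\end{equation}
The parameter $\theta$ is a boundary field. For $V_2=0$ we have $K=1$. Then (\ref{Hb}) is, up to scalars, the quasi-classical limit of the double-row transfer matrix of \cite{GZZ}, formed with their R-matrix before the gauge transformation. The expanded Hamiltonian printed there differs by a one-site term and some signs; our statements refer to (\ref{Hb}).

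For $sl_2$ a change of variables is known to remove the boundary \cite{DL,LIL}, and the same happens here. Put
\[
c_{jl}=\coth(z_j-z_l)+\coth(z_j+z_l)=\frac{dx_j/dz_j}{x_j-x_l}.
\]
When both sites lie in the same block, the bracket in (\ref{Hb}) equals $c_{jl}P_{jl}$. For different blocks we use
\[
\frac1{\sinh(z_j-z_l)}+\frac{\sinh(\xi\pm z_j)}{\sinh(\xi\mp z_j)\sinh(z_j+z_l)}
=c_{jl}\,\frac{\sinh(\xi\mp z_l)}{\sinh(\xi\mp z_j)}.
\]
It shows that $P^<_{jl}$ has the coefficient $c_{jl}g_j/g_l$, and $P^>_{jl}$ the coefficient $c_{jl}g_lx_l/(g_jx_j)$. Hence $\prod_jg_j^{-\Pi^{(j)}}\Psi$ satisfies (\ref{kz}) with
\[
y_j=\theta\,\Pi^{(j)}-k\sum_{l\ne j}P_{jl}\,\Pi^{(j)}(1-\Pi^{(l)}).
\]

By graded Schur-Weyl duality \cite{BR}, the system splits into copies of those for $M(\la,0)\circ M(\mu,\theta)$, where $\la$ and $\mu$ label the multiplets of $gl(V_1)$ and $gl(V_2)$. For $K=1$ only $M(\la,0)$ remains, with $\la_{m+1}\le n$. The $t$-$J$ multiplets are then $\la=(a,b,1^c)$.

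\section{Bethe ansatz for the boundary $t$-$J$ Gaudin model}

\subsection{Removing rows and columns}

Let $\Sigma$ be the first row or first column of $\la$, of length $\nu$, and let $\bar\la$ be the remaining diagram. The tableaux that fill $\Sigma$ first span $\Sigma\otimes M(\bar\la,\theta-\ve k)$. This gives a surjection $\Sigma\circ M(\bar\la,\theta-\ve k)\to M(\la,\theta)$ which is injective on the inducing subspace.

The contents of the remaining boxes satisfy $\ve c\le\nu-2$, so (\ref{nv}) holds for the standard $I$. A series solution for $\bar\la$ therefore yields one for $\la$, at the cost of $|\bar\la|$ new variables. On the other hand,
\begin{equation}
\delta(\la)-\delta(\bar\la)=\#\{(i,j)\in\la\setminus\Sigma:\ i+j-1\le\nu\}. \label{step}
\end{equation}
The cost equals (\ref{step}) exactly when $\Sigma$ reaches the last occupied antidiagonal.

Call $\la$ \emph{regular} if the nonzero lengths among its first $m$ rows are distinct, and likewise among its first $n$ columns. Every box lies in one of these rows or columns. Among those rows the first reaches the furthest antidiagonal, and the same is true of the columns. So we can remove a strip that reaches the last antidiagonal, and what remains is regular with $m$ or $n$ lowered by one. By induction, a regular $\la$ has a series solution with $\delta(\la)$ variables.

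For arbitrary $\la$ remove the longer of the two strips, say the row. The map $(i,j)\mapsto(\nu+2-j,\nu+1-i)$ sends the remaining boxes not counted in (\ref{step}) injectively to boxes that are counted. So $2\delta(\la)$ variables always suffice.

\subsection{Two equal rows}

Apart from a single column, which needs no integration, the non-regular $t$-$J$ multiplets are $\la=(a,a,1^c)$ with $a\ge2$. For them
\begin{equation}
\delta(\la)=\begin{cases}a-1+2c,&c\le a-2,\\ 3a-4,&c\ge a-1.\end{cases} \label{sing}
\end{equation}
The three gradings of the Bethe ansatz use $a+2c$, $2a-1+c$ and $3a-3$ roots. All three numbers exceed (\ref{sing}). For $c=0$ the saving of one variable is familiar from the Coulomb gas \cite{DF}. We now attain (\ref{sing}) for every $c$.

For $M(\la,0)$ the solutions of (\ref{kz}) have the form $G(x_2-x_1,\dots,x_N-x_1)$. Here $G$ solves (\ref{kz}) for the irreducible ${\cal H}_{N-1}$-module $M^-$, which is $S^\la$ with $y_j=kP_{1j}$ for $j\ge2$. Its weights are those of $M(\la,0)$ without the initial zero. Consider the strips with weights
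\[
\Sigma_1:\ k(1,\dots,a-1),\qquad \Sigma_2:\ k(-1,\dots,a-2),\qquad
\Sigma_3:\ k(-2,\dots,-c-1).
\]
The first two are rows and the third is a column. Let $\beta$ be the concatenation of the three weights. The row-reading tableau has weight $\beta$ and exhibits $M^-$ as a quotient of $\Sigma_1\circ\Sigma_2\circ\Sigma_3$. By (F1), $M^-$ is then a composition factor of
\[
\widetilde M=\Sigma_2\circ(\Sigma_1\circ\Sigma_3).
\]
The weight $\beta$ occurs only once in $\widetilde M$. Indeed, its first $a-1$ entries are positive and must come from $\Sigma_1$. Its next $a$ entries are at least $-1$, in units of $k$, and must come from $\Sigma_2$.

First solve the system for $\Sigma_1\circ\Sigma_3$ with the standard $I$, using $c$ variables. Then add $\Sigma_2$, with $I$ consisting of the first $a-1$ and the last $c$ sites. This uses $a-1+c$ more variables. In units of $k$, condition (\ref{nv}) asks that the entries of $\Sigma_3$ differ from $a$ and $a-1$, and that those of $\Sigma_1$ differ from $-1$. Both hold. We get a series solution $\Psi$ of weight $\beta$ in $\widetilde M$, with $a-1+2c$ variables.

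Choose submodules $M_1\subset M_2\subset\widetilde M$ with $M_2/M_1\cong M^-$. If $\Psi$ were nonzero modulo $M_2$, a lowest nonzero coefficient of its series would give $\widetilde M/M_2$ a weight in $\beta+\Z^{N-1}$. As $k$ is irrational, this weight would be $\beta$, which is impossible. So $\Psi$ takes values in $M_2$. Its constant term is not in $M_1$, since $M_1$ has no weight $\beta$. A constant linear map thus turns $\Psi$ into a series solution for $M^-$, and hence for $M(\la,0)$.

This attains (\ref{sing}) for $c\le a-2$. For $c\ge a-1$ we remove the first column as in section VI.1, at the cost of $2a-2$ variables. To the remainder $(a-1,a-1)$ we apply the construction just given, at the cost of $a-2$ variables. The total is $3a-4$. The contour is still $C^D$, because $t_i-t_1=t_i(1-t_1/t_i)$ with $|t_1|\ll|t_i|$, and a shift of $\theta$ only multiplies a solution by a power of $\prod_it_i$.

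\section{Super KZ equation in the boundary case}

\noindent{\bf Theorem 2.} {\it Let $K=1$ and let $\kappa$ be transcendental. For every $t$-$J$ multiplet, and every regular $gl(m|n)$ multiplet, all solutions are $\delta(\la)$-fold integrals and $\Dm=\delta(\la)$. For $\la=(a,b,1^c)$ with $a\ge2$ and $b\ge1$ this reads
\begin{equation}
\Dm=\min(a-1,b)+\min(a-2,c)+\min(b-1,c).
\end{equation}
For an arbitrary diagram, $\delta(\la)\le\Dm\le2\delta(\la)$.}

\medskip\noindent{\it Proof.} Section VI gives a nonzero solution with the stated number of variables, and irreducibility gives all the others. The lower bound is (\ref{low}). The two rows and the leg of $(a,b,1^c)$ occupy the antidiagonals $[1,a]$, $[2,b+1]$ and $[3,c+2]$. The explicit formula counts the pairwise overlaps of these intervals. \hfill$\Box$

\medskip
For the $t$-$J$ model with $K\ne1$, one of the blocks $V_1,V_2$ is one-dimensional. One diagram is then a strip, of length $c$ say. The other is a hook or has at most two rows. Unless it has two equal rows of length at least $2$, section VI.1 splits it into strips of lengths $a>b\ge0$ (or it is empty, $a=b=0$). They occupy the antidiagonals $[1,a]\supset[2,b+1]$.

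\medskip\noindent{\bf Theorem 3.} {\it In these sectors, for generic $\kappa$ and $\theta$,
\[
\Dm=\min(a,b)+\min(a,c)+\min(b,c),
\]
and all solutions are integrals of this dimension.}

\medskip\noindent{\it Proof.} The two factors of the module can be interchanged. We may therefore remove the three strips in order of decreasing length, which uses the stated number of variables. Between boxes of different diagrams, (\ref{nv}) holds because $\theta$ is generic.

For the lower bound, shift the antidiagonal numbers of $\mu$ by an integer $\sigma$ chosen so that the three intervals are nested. Take $\theta^*=\sigma/2$. Reading both diagrams by shifted antidiagonals gives a weight whose $X$-eigenvalue is constant on each of them. The Proposition gives the stated number. \hfill$\Box$

\medskip
The exact value of $\Dm$ is not determined here in three cases: zero twist with repeated occupation numbers, two equal rows when $K\ne1$, and general non-regular diagrams in higher rank.

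\appendix
\section{Details on the lower bound}

Put $\delta=\sum_h\binom{n_h}2$. We find a Jordan block of size $\delta+1$ at $q=-1$, show that it forces dimension at least $\delta$, and carry the conclusion to generic parameters.

\subsection{Jordan blocks at $q=-1$}

Fix integers $m_1>\dots>m_N>0$ and general constants $c_j$. The local monodromy at $s=0$ along the curve $x_j=c_js^{m_j}$ is $T=\prod_jX_j^{m_j}$. For the $J_j$ we use instead the curve $x_1=c_1$, $x_j=c_1+c_js^{m_j}$ $(j\geq2)$. The argument is the same in both cases.

Let $E$ be a composition factor of the monodromy that contains the given joint eigenvalue. We claim that $T$ has a Jordan block of size at least $\delta+1$ on $E$.

By Kato's theorem \cite{Kato,Gro}, for $q\ne1$ the module of the affine Hecke algebra on $n$ strands induced from $X_1=\dots=X_n=\chi$ is irreducible, of dimension $n!$. Now take the polynomial representation modulo the symmetric Laurent polynomials that vanish at $(\chi,\dots,\chi)$. It has dimension $n!$ and contains such an eigenvector, so it is the same module. In the variables $\ell_j=\log(X_j/\chi)$ it is the coinvariant algebra of $S_n$.

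In this algebra $(\sum_jm_j\ell_j)^{\binom n2}\ne0$. To see this, let the $\ell_j$ act as derivatives on the Vandermonde polynomial. Symmetric polynomials without constant term annihilate it, whereas this power gives $\binom n2!\prod_{i<j}(m_i-m_j)$. The next power is zero for degree reasons.

Under the parabolic subalgebra defined by the runs, a joint eigenvector in $E$ generates the tensor product of these irreducible modules. On that product $(\sum_jm_j\ell_j)^\delta\ne0$, which proves the claim.

\subsection{The monodromy theorem}

Let $L$ be any rank one local system on $Y$. Along an algebraic curve, the local monodromy $T$ on $H_*(Y_x,L)$ has Jordan blocks of size at most $D+1$. We recall the argument of \cite{Cle}, since $L$ need not have finite order.

By duality we may work with cohomology. Restrict the family to the curve. Compactify it so that the special fibre and the boundary form a normal crossing divisor. The cohomology of $Y_x$ is then computed by a spectral sequence on the special fibre, with coefficient sheaves whose stalks are $H^i(F,L)$. Here the local fibre $F$ is homotopy equivalent to a fibre of a nonconstant monomial map $(S^1)^b\to S^1$, with $b\le D+1$. Only the degrees $0\le i\le D$ occur.

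In suitable coordinates this map is $(w_1,\dots,w_b)\mapsto w_b^g$. Hence $T^g$ acts on the stalk as a nonzero scalar. Only finitely many pairs of $g$ and scalar occur, so a single polynomial $Q$ with simple roots annihilates $T$ on all the coefficient sheaves. The spectral sequence has at most $D+1$ rows, and so $Q(T)^{D+1}=0$.

\subsection{Specialization}

Suppose that at a generic $p$ a nonzero component of a solution equals (\ref{euler}). The solution space ${\cal S}$ is irreducible, so taking that component is injective on ${\cal S}$. Continuing the cycle $\Delta$ along loops, we obtain the property
\begin{equation}
{\cal S}\ \text{is a subquotient of}\ H_D(Y_x,L)\ \text{as a $\pi_1(B^\circ)$-module}, \label{sub}
\end{equation}
where $L$ is the local system of $\prod f_i^{\alpha_i}$. Shrinking $B^\circ$ does not affect (\ref{sub}).

{\it Step 1: conjugation.} After such a shrinking, both sides of (\ref{sub}) are the local systems of algebraic connections with regular singularities. These are (\ref{kz}) and the dual of the twisted Gauss-Manin connection. Subquotients of such connections correspond to subquotients of their local systems \cite{Del}. Thus (\ref{sub}) is an algebraic statement. It remains true when any automorphism of $\C$ is applied to $(Y,f,\alpha,p)$. Note here that the matrices in (\ref{kz}) are linear in $p$ with rational coefficients.

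{\it Step 2: a family.} The data are defined over a finitely generated $\overline\Q$-subalgebra of $\C$. They therefore belong to an algebraic family $(Y_b\to B_b^\circ,f_b,\alpha_b,p_b)$ over an irreducible variety $Z$. Outside a countable union of proper subvarieties, the points $b\in Z(\C)$ are conjugate to the original point, and so satisfy (\ref{sub}). By \cite{Ver} we may shrink $Z$ and the $B_b^\circ$ so that $Z$ is smooth and the fibrations $Y_b\to B^\circ_b$ are locally topologically constant in $b$.

Since $p$ is generic, the map $b\mapsto p_b$ is dominant. The integer translates of $p^*$ are Zariski dense, so one of them equals $p_{b^*}$ for some $b^*\in Z$. Choose a small closed holomorphic disc in $Z$ whose interior contains $b^*$ and a conjugate of the original point. Then (\ref{sub}) holds at all but countably many points of the disc. Over the disc the topology is constant, with group $G=\pi_1(B^\circ_b)$, and only $\alpha_b$ and $p_b$ vary.

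{\it Step 3: passing to $b^*$.} The ring ${\cal O}$ of functions holomorphic near the disc is a principal ideal domain. The twisted homology $H_D(Y_x,{\cal O})$ is a finitely generated ${\cal O}$-module with an action of $G$. Let $W$ be its quotient by torsion. By the universal coefficient theorem, the fibre $W_b$ is a subquotient of $H_D(Y_x,L_b)$ for all $b$, and equals it for all but finitely many $b$.

Let $g\in\C[G]$. Its characteristic polynomials on ${\cal S}_b$ and $W_b$ are holomorphic in $b$. The first divides the second for uncountably many $b$, and hence for $b=b^*$.

At $b^*$ take the factor $E$ of section A.1. By the density theorem, some $g$ acts as $1$ on $E$ and as $0$ on all composition factors of ${\cal S}_{b^*}$ and $W_{b^*}$ not isomorphic to $E$. Divisibility for this $g$ shows that $E$ occurs in $W_{b^*}$, and so in $H_D(Y_x,L_{b^*})$.

For general $c_j$ the curve of section A.1 lies in $B^\circ_{b^*}$ for small $s\ne0$. Sections A.1 and A.2 now give $\delta+1\le D+1$. This proves the Proposition.

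\end{document}
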